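# Amenability of the bidual, Arens regularity, and thin algebras of compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a Banach algebra. We show that amenability of the bidual $\mathcal A^{**}$ does not force $\mathcal A$ to be Arens regular, and that it depends on which Arens product is used. In fact, there is a separable Banach algebra which is not Arens regular, all of whose even duals are amenable for the first Arens product, and whose bidual is not amenable for the second. Such an algebra is obtained from any quasi-reflexive, non-reflexive Banach space with a shrinking basis, and we determine both topological centres of its bidual. Applied to Hilbert space, the construction yields a dense amenable Banach $*$-subalgebra of $K(\ell_2)$ whose bidual is just its unitization.

## 1. Introduction

Let $\mathcal A$ be a Banach algebra. Its bidual carries the two Arens products $\Box$ and $\Diamond$, and $\mathcal A$ is Arens regular if they agree. A basic aim of the theory is to recognize regularity from structural finiteness conditions. Neufang [13] achieved this for projective tensor squares of $C^*$-algebras: $\mathcal C\otimes_\gamma\mathcal C$ is Arens regular exactly when $\mathcal C^{**}$ is a direct sum of matrix algebras. His proof turns $\Box$ into composition of operators and studies which of these operators are normal.

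For a general Banach algebra, a natural finiteness condition on the bidual is amenability, and it is very restrictive. It implies that $\mathcal A$ is amenable [7, 9]. It holds for $L_1(G)$ only if $G$ is finite [7], and for a $C^*$-algebra only if the algebra is subhomogeneous [16]. The standard examples with amenable bidual are all Arens regular, which leads to the following question.

*If $(\mathcal A^{**},\Box)$ is amenable, must $\mathcal A$ be Arens regular?*

Ghahramani and Laali [8] studied this question and gave positive answers under additional hypotheses. To our knowledge, the general case has remained open. So has the question whether amenability of $\mathcal A^{**}$ is independent of the choice of Arens product. We answer both in the negative. Even amenability of all even duals does not imply regularity.

As in [13], we realize $\Box$ as composition. If $W$ is not reflexive, the algebra $K(W)$ of compact operators is not Arens regular [17]. For suitable $W$, its bidual is $B(W^{**})$ [14], and this bidual may have an identity for only one of the two products [12]. But $B(W^{**})$ is usually far too large to be amenable. We therefore pass to a dense subalgebra of $K(W)$ with a stronger norm. Its unit ball must be large enough to support an approximate diagonal, yet so small that every element of its bidual is scalar-plus-compact.

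The usual approximate diagonals for $K(W)$ are averages over finite groups [10], whose $w^*$-limits are too numerous for this purpose. We replace the groups by nearly orthogonal embeddings of each finite-dimensional piece of $W$ into a new summand. These embeddings still produce exact diagonals for the finite-dimensional pieces, but they and their products have almost no $w^*$-limit points. This is the main new ingredient. Factorization through an auxiliary space also underlies [3]. The norm is supplied by the method of Davis, Figiel, Johnson and Pełczyński [4], in a multiplicative form of the kind developed by Blanco, Kaijser and Ransford [2].

Section 2 collects the tools on biduals, and Section 3 constructs the finite-dimensional diagonals. Section 4 contains the main theorem, its consequences and its proof.

## 2. Preliminaries

Scalars are complex. If bounded nets $a_\alpha,b_\beta$ in $\mathcal A$ converge $w^*$ to $\Phi,\Psi\in\mathcal A^{**}$, then
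$$\Phi\Box\Psi=\lim_\alpha\lim_\beta a_\alpha b_\beta,\qquad \Phi\Diamond\Psi=\lim_\beta\lim_\alpha a_\alpha b_\beta .$$
The left topological centre consists of those $\Phi$ with $\Phi\Box\Psi=\Phi\Diamond\Psi$ for all $\Psi$. The right topological centre consists of those $\Psi$ for which this holds for all $\Phi$.

By Johnson's characterization, $\mathcal A$ is amenable if and only if there is a bounded net $D_\alpha$ in $\mathcal A\otimes_\gamma\mathcal A$ with
$$aD_\alpha-D_\alpha a\to0,\qquad \pi(D_\alpha)a\to a\qquad(a\in\mathcal A),$$
where $\pi$ is the product map. Amenability passes to the unitization $\mathcal A^\#$ and to finite direct sums. An amenable algebra has a bounded approximate identity, as does each of its closed ideals of finite codimension. See [15] for these facts.

For a Banach space $E$, put $E^{[0]}=E$ and $E^{[k+1]}=(E^{[k]})^{**}$, and use the same notation for the even adjoints of an operator. Even duals of Banach algebras carry the iterated product $\Box$ unless we say otherwise. The space $E$ is quasi-reflexive if $\dim E^{**}/E<\infty$.

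We write $\operatorname{aco}$ for the absolutely convex hull, $\xi\otimes f$ for the operator $\eta\mapsto f(\eta)\xi$, and
$$\mathcal R(E)=\{\xi\otimes f:\ \xi\in E,\ f\in E^*,\ \|\xi\|\le1,\ \|f\|\le 1\}.$$
Let $\tau$ be the topology on $B(E^{**})$ of pointwise convergence on $E^{**}\times E^*$.

**Theorem 2.1** (cf. [6, 14]). *Let $E^*$ be separable. Then $T\mapsto T^{**}$ extends to a $w^*$-$\tau$-continuous isometric homomorphism $\theta:(K(E)^{**},\Box)\to B(E^{**})$.*

*Proof.* Since $E^*$ has the Radon–Nikodým property, the natural map $E^{**}\otimes_\gamma E^*\to K(E)^*$ is a quotient map [6, Theorem 1]. Let $\theta$ be its adjoint. Right multiplication by any operator is $\tau$-continuous, and so is left multiplication by a $w^*$-continuous operator. The iterated limit defining $\Box$ now shows that $\theta$ is multiplicative. ∎

The next fact is standard.

**Lemma 2.2.** *Let $\Omega$ be a $w^*$-compact, norm separable subset of a dual Banach space. Then the $w^*$-closure and the norm closure of $\operatorname{aco}\Omega$ coincide.*

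*Proof.* We may assume that $\Omega$ is invariant under unimodular scalars. A point of the $w^*$-closure is then the barycentre of a Radon probability measure $\mu$ on $\Omega$. Closed balls are $w^*$-closed, so $\Omega$ splits into countably many non-empty Borel sets $\Omega_n$ of diameter at most $\varepsilon$. If $\omega_n\in\Omega_n$, the barycentre lies within $\varepsilon$ of $\sum\mu(\Omega_n)\omega_n$. ∎

For a bounded set $\Gamma\subseteq E$, put $\Gamma^{[0]}=\operatorname{aco}\Gamma$, and let $\Gamma^{[l+1]}$ be the $w^*$-closure of $\Gamma^{[l]}$ in $E^{[l+1]}$. We call $\Gamma$ *fully total* in $E$ if the span of $\Gamma^{[l]}$ is norm dense in $E^{[l]}$ for every $l\ge0$. The following is the form of the constructions in [2, 4] that we need.

**Proposition 2.3.** *Let $S$ be an absolutely convex subset of the unit ball of a Banach algebra $\mathcal K$, with $SS\subseteq S$. Then there is a subalgebra $\mathcal A\subseteq\mathcal K$, which is a Banach algebra in its own norm, such that:*

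*(i) the inclusion $j:\mathcal A\to\mathcal K$ is continuous, and all $j^{[l]}$ are injective;*

*(ii) $S$ is a bounded, fully total subset of $\mathcal A$.*

*Proof.* Let $|\cdot|$ be the gauge of $S$ on $L=\operatorname{span}S$. It is submultiplicative and dominates the norm of $\mathcal K$. For $n\ge0$, $a\in\mathcal K$ and $b\in L$, put $w_n=n+1$ and
$$K_n(a)=\inf_{c\in L}\big(2^{-n}|c|+2^n\|a-c\|\big),\qquad J_n(b)=\max\big(2^{-n}|b|,\,2^n\|b\|\big).$$
Each $K_n$ is an equivalent norm on $\mathcal K$. Let $\mathcal A$ consist of those $a$ for which
$$\|a\|_{\mathcal A}=\Big(\sum_n w_n^2K_n(a)^2\Big)^{1/2}<\infty .$$
Thus $\mathcal A$ is the diagonal of the $\ell_2$-sum of the spaces $(\mathcal K,w_nK_n)$, and is complete. The $l$-th even adjoint of the diagonal embedding is isometric, and each of its coordinates is $j^{[l]}$. This proves (i). Since $K_n\le2^{-n}$ on $S$, the set $S$ is bounded in $\mathcal A$.

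Let $Y$ be the $\ell_2$-sum of the normed spaces $Y_n=(L,w_nJ_n)$. For $(b_n)\in Y$, the series $\sum b_n$ converges absolutely in $\mathcal K$. We have
$$K_n(b)\le2^{-|n-m|}J_m(b),\qquad w_n\le(1+|n-m|)w_m .$$
By Young's inequality, summation is therefore a bounded map $\Sigma:Y\to\mathcal A$.

Conversely, given $a\in\mathcal A$, choose $c_n\in L$ with $2^{-n}|c_n|+2^n\|a-c_n\|\le2K_n(a)$. Put $b_0=c_0$ and $b_n=c_n-c_{n-1}$. Then $a=\sum b_n$, while $J_0(b_0)\le2K_0(a)$ and $J_n(b_n)\le2K_n(a)+4K_{n-1}(a)$. Hence $\|(b_n)\|_Y\le10\|a\|_{\mathcal A}$. So $\Sigma$ is an open surjection, and every $\Sigma^{[l]}$ is onto.

Finitely supported sequences are dense in $Y^{[l]}$, which is the $\ell_2$-sum of the spaces $Y_n^{[l]}$. The unit ball of $Y_n$ lies in a multiple of $S$. By Goldstine's theorem, $\Sigma^{[l]}(Y_n^{[l]})$ lies in the span of $S^{[l]}$. This proves (ii).

Finally, $J_{m+n}(bb')\le J_m(b)J_n(b')$ and $w_{m+n}\le w_m+w_n$. Since $\sum w_n^{-2}<\infty$, Young's inequality shows that convolution is a bounded product on $Y$. The map $\Sigma$ is multiplicative, so the product on $\mathcal A$ is bounded. Multiplying the norm by a constant makes it submultiplicative. ∎

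## 3. The case of finite-dimensional spaces

We construct a diagonal for a matrix algebra from nearly orthogonal contractions. The near orthogonality comes from graphs of polynomials over a finite field, a device also used in [5].

**Theorem 3.1.** *Let $E\neq0$ be a finite-dimensional normed space. There are a finite-dimensional normed space $H$, a finite set $\Lambda$, and contractions $s_i:E\to H$, $t_i:H\to E$ $(i\in\Lambda)$ such that:*

*(i) $t_is_i=1$ for all $i$;*

*(ii) $t_is_j\in\operatorname{aco}\mathcal R(E)$ whenever $i\ne j$;*

*(iii) $\sum_i at_i\otimes s_i=\sum_i t_i\otimes s_ia$ in $B(H,E)\otimes B(E,H)$, for all $a\in B(E)$.*

*If $E$ is a Hilbert space, then $H$ can be chosen to be a Hilbert space, with $t_i=s_i^*$.*

*Proof.* Let $G$ be the group of signed permutation matrices with respect to a basis of $E$, chosen orthonormal in the Hilbert space case. It spans $B(E)$. Since $\operatorname{aco}\mathcal R(E)$ is a neighbourhood of $0$, there is a prime $q\ge|G|$ with $\frac2qG\subseteq\operatorname{aco}\mathcal R(E)$. Fix an injection $c:G\to\mathbb F_q$, and let $\Lambda=G\times\mathbb F_q^2$. For $i=(g,\alpha,\beta)$, put $g_i=g$ and
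$$C_i=\{(x,\ c(g)x^2+\alpha x+\beta):x\in\mathbb F_q\}.$$
Then $|C_i|=q$, and $|C_i\cap C_j|\le2$ for $i\ne j$.

Let $H$ be the space of functions $\mathbb F_q^2\to E$, with coordinate injections $\iota_\omega$ and evaluations $\rho_\omega$. Define
$$s_i=\sum_{\omega\in C_i}\iota_\omega g_i,\qquad t_i=\frac1q\sum_{\omega\in C_i}g_i^{-1}\rho_\omega .$$
Then $t_is_j=q^{-1}|C_i\cap C_j|\,g_i^{-1}g_j$, which gives (i) and (ii).

Fix $g$, and let $N(\omega,\omega')$ be the number of pairs $(\alpha,\beta)$ with $\omega,\omega'\in C_{(g,\alpha,\beta)}$. This number is $q$ if $\omega=\omega'$, is $1$ if the first coordinates of $\omega$ and $\omega'$ differ, and is $0$ otherwise. In particular, it does not depend on $g$. Hence
$$\sum_it_i\otimes s_i=\frac1q\sum_{\omega,\omega'}N(\omega,\omega')\sum_{g\in G}g^{-1}\rho_\omega\otimes\iota_{\omega'}g .$$
For $a\in G$, the substitution $g\mapsto ga$ proves (iii). The general case follows by linearity.

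Put $\varepsilon=(\max_{g\in G}\|g\|)^{-1}$ and give $H$ the norm
$$\|h\|=\max\Big(\max_i\|t_ih\|,\ \varepsilon\max_\omega\|h(\omega)\|\Big).$$
Each $t_i$ is then contractive, and so is each $s_j$, by (i) and (ii). In the Hilbert space case, use $\|h\|^2=q^{-1}\sum_\omega\|h(\omega)\|^2$ instead. Then $s_i$ is an isometry with adjoint $t_i$. ∎

## 4. The case of quasi-reflexive spaces

Here is our main result.

**Theorem 4.1.** *Let $V$ be an infinite-dimensional quasi-reflexive Banach space with a shrinking basis. There are a reflexive space $Z$ and a Banach algebra $\mathcal A$, continuously embedded in $K(W)$ for $W=V\oplus Z$ and containing all finite rank operators, with the following properties.*

*(i) $\mathcal A$ and all its even duals are separable and amenable.*

*(ii) $(\mathcal A^{**},\Box)$ is canonically an algebra of scalar-plus-compact operators on $W^{**}$. Its left topological centre consists of its $w^*$-continuous members. Its right topological centre consists of its members with range in $W$.*

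*(iii) $\mathcal A$ is Arens regular if and only if $(\mathcal A^{**},\Diamond)$ is amenable, if and only if $V$ is reflexive. In that case $\mathcal A^{**}=\mathcal A^\#$.*

Taking for $V$ the James space [11] answers both questions from the introduction.

**Corollary 4.2.** *There is a separable Banach algebra $\mathcal A$ which is not Arens regular, although all its even duals are amenable for the first Arens product. The algebra $(\mathcal A^{**},\Diamond)$ is not amenable.*

The reflexive case is also of interest, since $K(\ell_2)^{**}=B(\ell_2)$ is not amenable.

**Corollary 4.3.** *$K(\ell_2)$ contains a dense $*$-subalgebra $\mathcal A$ which, in a stronger norm, is an amenable Banach $*$-algebra with $\mathcal A^{**}=\mathcal A^\#$. In particular, $\mathcal A$ has amenable bidual, has codimension one in it, and acts irreducibly on $\ell_2$.*

The prototype of an algebra whose bidual is its unitization is the commutative James algebra [1]. Unlike the algebra in Corollary 4.3, a counterexample as in Corollary 4.2 must have infinite codimension in its bidual.

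**Proposition 4.4.** *A quasi-reflexive Banach algebra $\mathcal A$ with $(\mathcal A^{**},\Box)$ amenable is Arens regular.*

*Proof.* The algebra $\mathcal A$ is amenable [7, 9]. The closed ideal $\mathcal N=\{a:a\mathcal A^{**}\subseteq\mathcal A\}$ has finite codimension, so it has a bounded approximate identity $e_\alpha$. We may assume that $e_\alpha$ converges $w^*$ to some $e$, which is a right identity of $(\mathcal N^{**},\Box)$.

The ideal $\mathcal N^{**}$ has finite codimension in $\mathcal A^{**}$, so it also has a bounded approximate identity. Any $w^*$-cluster point of the latter is a left identity. Hence $e$ is the identity of $(\mathcal N^{**},\Box)$.

Let $\Phi,\Psi\in\mathcal N^{**}$ and $\Delta=\Phi\Box\Psi-\Phi\Diamond\Psi$. Since $e_\alpha\Phi\in\mathcal A$, we have $e_\alpha\Delta=0$. Thus $\Delta=e\Box\Delta=0$. As $\mathcal A^{**}=\mathcal N^{**}+\mathcal A$, the result follows. ∎

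We turn to the proof of Theorem 4.1. After renorming $V$, we may assume that its basis $(u_n)$ is normalized and monotone. Let $(y_n)$ be the coefficient functionals. Define finite-dimensional spaces $H_n$ recursively by applying Theorem 3.1 to
$$W_n=\operatorname{span}(u_1,\dots,u_n)\oplus_2H_1\oplus_2\dots\oplus_2H_{n-1}.$$
This also gives maps $s_{n,i}$ and $t_{n,i}$, for $i\in\Lambda_n$. Put $Z=(\bigoplus_nH_n)_{\ell_2}$ and $W=V\oplus_2Z$. Then $W$ is quasi-reflexive, and all its duals are separable.

Let $P_n$ and $Q_n$ be the natural contractive projections of $W$ onto $W_n$ and $H_n$. Since the basis is shrinking, $P_n^*f\to f$ in norm for every $f\in W^*$. We regard $s_{n,i}$ and $t_{n,i}$ as contractions on $W$, of *level* $n$, so that
$$s_{n,i}=Q_ns_{n,i}P_n,\qquad t_{n,i}=P_nt_{n,i}Q_n .$$
Let $\mathcal G$ be the set of non-zero operators of the form
$$s_{n_1,i_1}\cdots s_{n_a,i_a}\,P_m\,t_{m_b,j_b}\cdots t_{m_1,j_1}\qquad(a,b\ge0,\ m\geq1).\tag{1}$$
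It contains every $P_m$, $s_{n,i}$ and $t_{n,i}$. If $a+b\ge1$, call the largest level in (1) its *height*.

**Lemma 4.5.** *(i) The set $S=\operatorname{aco}(\mathcal R(W)\cup\mathcal G)$ lies in the unit ball of $K(W)$, and $SS\subseteq S$.*

*(ii) Only finitely many elements of $\mathcal G$ have height $n$. Each of them satisfies $w=Q_nw$ or $w=wQ_n$.*

*Proof.* (i) All the operators involved are finite rank contractions, and $\operatorname{aco}\mathcal R(W)$ is stable under multiplication by contractions. It therefore suffices to multiply two words of the form (1). We have
$$P_mP_{m'}=P_{\min(m,m')},\qquad P_ms_{n,i}\in\{s_{n,i},0\},\qquad t_{n,i}P_m\in\{t_{n,i},0\}.$$
Moreover, $t_{n,i}s_{m,j}$ equals $P_n$ if $(n,i)=(m,j)$, and belongs to $\operatorname{aco}\mathcal R(W)$ otherwise. Apply these rules repeatedly in the middle of the product. Either we reach an element of $\operatorname{aco}\mathcal R(W)$, or we reduce the product to the form (1).

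(ii) Since $P_nQ_{n'}=Q_{n'}P_n=0$ for $n'\geq n$, a non-zero word (1) has $n_1>\dots>n_a$ and $m_1>\dots>m_b$. So the height $n$ is attained by the first or the last letter. Also, $P_m$ may be replaced by $P_{\min(m,n)}$. Both assertions follow. ∎

Finite rank operators on $W$ act on every $W^{[k]}$ through their even adjoints, and we keep the same symbols for them. There are canonical decompositions
$$W^{[k]}=V^{[k]}\oplus_2Z,\qquad (W^{[k]})^*=W^*\oplus W^\perp,$$
where the annihilator $W^\perp$ of $W$ is finite-dimensional. Put $\Gamma_k=\mathcal R(W^{[k]})\cup\mathcal G$.

**Definition 4.6.** Let $k\geq0$. A Banach algebra $\mathcal B$ is *$k$-thin* if it is a subalgebra of $K(W^{[k]})$ such that:

(T1) the inclusion $j$ is continuous, and all $j^{[l]}$ are injective;

(T2) $\Gamma_k$ is a bounded, fully total subset of $\mathcal B$.

By Lemma 4.5 and Proposition 2.3, there is a $0$-thin algebra. This is our algebra $\mathcal A$. We show that thin algebras are amenable, and that thinness is reproduced in the bidual.

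**Theorem 4.7.** *Every $k$-thin algebra $\mathcal B$ is separable and amenable.*

*Proof.* Write $E=W^{[k]}$ and $r=\dim E/W$. Choose $X_1,\dots,X_r$ spanning a complement of $W$ in $E$, and choose $Y_1,\dots,Y_r\in W^\perp$ with $Y_a(X_b)=\delta_{ab}$. The spaces
$$U=\bigcup_nW_n+\operatorname{span}(X_a),\qquad U'=\bigcup_nP_n^*W^*+\operatorname{span}(Y_a)$$
are dense in $E$ and $E^*$. Let $\mathcal F$ be the span of the operators $\xi\otimes f$ with $\xi\in U$ and $f\in U'$. By (T2), there is a constant $C$ with
$$\|\xi\otimes f\|_{\mathcal B}\le C\|\xi\|\|f\|\qquad(\xi\in E,\ f\in E^*).\tag{2}$$
Since $\mathcal G\subseteq\mathcal F$ and $\Gamma_k$ has dense span, $\mathcal F$ is dense in $\mathcal B$. In particular, $\mathcal B$ is separable.

For $m\ge1$, put $n=m+r$ and
$$\sigma_m=P_m+\sum_{a=1}^r(X_a-P_mX_a)\otimes y_{m+a},\qquad \kappa_m=P_m+\sum_{a=1}^ru_{m+a}\otimes Y_a .$$
By (T2) and (2), these sequences are bounded in $\mathcal B$. They satisfy $\sigma_m=\sigma_mP_n$ and $\kappa_m=P_n\kappa_m$, and
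$$e_m:=\sigma_m\kappa_m=P_m+\sum_{a=1}^r(X_a-P_mX_a)\otimes Y_a .$$
The operator $e_m$ fixes $W_m$ and every $X_a$. Its adjoint fixes $P_m^*W^*$ and every $Y_a$. Hence each $b\in\mathcal F$ satisfies $e_mb=be_m=b$ for all large $m$.

Now define
$$D_m=\frac1{|\Lambda_n|}\sum_{i\in\Lambda_n}\sigma_mt_{n,i}\otimes s_{n,i}\kappa_m\ \in\ \mathcal B\otimes_\gamma\mathcal B .$$
This sequence is bounded, since $\mathcal G$ is bounded in $\mathcal B$. Also, $\pi(D_m)=\sigma_mP_n\kappa_m=e_m$.

Let $b\in\mathcal F$, let $m$ be large, and put $c=\kappa_mb\sigma_m$. Then $c=P_ncP_n$, so $c$ comes from an element of $B(W_n)$. Moreover, $b\sigma_m=\sigma_mc$ and $\kappa_mb=c\kappa_m$. Theorem 3.1(iii) gives
$$bD_m=\frac1{|\Lambda_n|}\sum_i\sigma_mc\,t_{n,i}\otimes s_{n,i}\kappa_m=\frac1{|\Lambda_n|}\sum_i\sigma_mt_{n,i}\otimes s_{n,i}\,c\kappa_m=D_mb .$$
We also have $\pi(D_m)b=b$. By boundedness and density, $(D_m)$ is an approximate diagonal for $\mathcal B$. ∎

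**Theorem 4.8.** *Let $\mathcal B$ be $k$-thin. Then $\theta\circ j^{**}$ identifies $(\mathcal B^{**},\Box)$ with $\mathcal B'\oplus\mathbb C1\subseteq B(W^{[k+1]})$, where $\mathcal B'$ is $(k+1)$-thin in the norm of $\mathcal B^{**}$.*

*Proof.* Write $E=W^{[k]}$. By (T1) and Theorem 2.1, $\theta\circ j^{**}$ is an injective homomorphism. We use it to regard $\mathcal B^{**}$ as a subalgebra of $B(E^{**})$. By compactness, the $w^*$-topology agrees with $\tau$ on bounded subsets of $\mathcal B^{**}$.

We first compute the $w^*$-closure $\Omega$ of $\Gamma_k$. By Goldstine's theorem and compactness, the closure of $\mathcal R(E)$ is $\mathcal R(E^{**})$.

For $f\in E^*$, the sequence $P_n^*f$ converges in norm to the $W^*$-component of $f$. Thus $P_n$ converges in $\tau$ to an operator $\Pi$ such that $1-\Pi$ has finite rank.

If $w\in\mathcal G$ has height $n$, then Lemma 4.5(ii) gives
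$$|\langle w\xi,f\rangle|\le\max\big(\|\xi\|\,\|Q_n^*f\|,\ \|Q_n\xi\|\,\|f\|\big)\qquad(\xi\in E^{**},\ f\in E^*).$$
The right side tends to $0$ as $n\to\infty$. There are only finitely many words of each height, so
$$\Omega=\mathcal R(E^{**})\cup\mathcal G\cup\{\Pi\}=\Gamma_{k+1}\cup\{\Pi\}.\tag{3}$$

In particular, $\Gamma_{k+1}$ is bounded in $\mathcal B^{**}$. Hence $(\xi,f)\mapsto\xi\otimes f$ is a bounded bilinear map $E^{**}\times E^{***}\to\mathcal B^{**}$. Its domain is separable and $\mathcal G$ is countable, so $\Omega$ is separable in the norm of $\mathcal B^{**}$. By Lemma 2.2,
$$\Gamma_k^{[1]}\ \text{is the norm closure of}\ \operatorname{aco}\Omega.\tag{4}$$

Let $\mathcal B'$ be the closed span of $\Gamma_{k+1}$ in $\mathcal B^{**}$. It consists of compact operators and contains $1-\Pi$. Therefore $1\in\mathcal B^{**}\setminus\mathcal B'$. By (3), (4) and (T2), the closed subspace $\mathcal B'\oplus\mathbb C1$ is dense in $\mathcal B^{**}$, and so equals $\mathcal B^{**}$. It follows that $\mathcal B'$ is the ideal of compact operators in $\mathcal B^{**}$.

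It remains to check that $\mathcal B'$ is $(k+1)$-thin. The inclusion $\mathcal B'\to B(E^{**})$ is the composition of the isometry $\mathcal B'\to\mathcal B^{**}$, the map $j^{**}$, and the isometry $\theta$. All even adjoints of these three maps are injective. This proves (T1).

For (T2), let $p:\mathcal B^{**}\to\mathcal B'$ be the projection along $\mathbb C1$. Since $p(\Pi)=\Pi-1$ has finite rank, there is $C>0$ with $p(\Omega)\subseteq C\operatorname{aco}\Gamma_{k+1}$. By (4) and $w^*$-continuity,
$$p^{[l]}\big(\Gamma_k^{[l+1]}\big)\subseteq C\,\Gamma_{k+1}^{[l]}\qquad(l\ge1).$$
The map $p^{[l]}$ is onto, and $\Gamma_k^{[l+1]}$ has dense span. Hence $\Gamma_{k+1}^{[l]}$ has dense span for $l\geq1$. For $l=0$ this holds by the definition of $\mathcal B'$. ∎

*Proof of Theorem 4.1.* (i) Starting from $\mathcal B_0=\mathcal A$, Theorem 4.8 gives $k$-thin algebras $\mathcal B_k$ with $\mathcal B_k^{**}=\mathcal B_{k+1}^\#$. Since $\mathcal B_k^{**}$ is unital,
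$$(\mathcal B_k^\#)^{**}=(\mathcal B_k^{**})^\#\cong\mathcal B_{k+1}^\#\oplus\mathbb C .$$
By induction, $\mathcal A^{[k]}\cong\mathcal B_k^\#\oplus\mathbb C^{k-1}$ for $k\ge1$. Theorem 4.7 shows that these algebras, and $\mathcal A$ itself, are separable and amenable.

(ii) The first assertion is Theorem 4.8 with $k=0$. For $\Phi\in\mathcal A^{**}$, let $\Phi^\sigma$ be the unique $w^*$-continuous operator on $W^{**}$ that agrees with $\Phi$ on $W$. Each $b\in\mathcal A$ is compact, so it maps $W^{**}$ into $W$. Hence $\Phi b=\Phi^\sigma b$. Letting $b$ converge $w^*$ to $\Psi$, we obtain
$$\Phi\Box\Psi=\Phi\Psi,\qquad \Phi\Diamond\Psi=\Phi^\sigma\Psi .\tag{5}$$
Taking $\Psi=1$ shows that $\Phi$ is in the left topological centre precisely when $\Phi=\Phi^\sigma$.

Each operator $\Phi-\Phi^\sigma$ vanishes on $W$, so every $\Psi$ with range in $W$ lies in the right topological centre. Conversely, for $Y\in W^\perp\subseteq W^{***}$, the operator $\Phi=u_1\otimes Y$ belongs to $\mathcal A^{**}$ by (3), and $\Phi^\sigma=0$. Thus any $\Psi$ in the right topological centre satisfies $Y\circ\Psi=0$ for all such $Y$. Its range therefore lies in $W$.

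(iii) If $V$ is reflexive, then $\Phi^\sigma=\Phi$ for all $\Phi$. By (5), $\mathcal A$ is Arens regular, so $(\mathcal A^{**},\Diamond)$ is amenable by (i). In this case $\Gamma_1=\Gamma_0$, whence $\mathcal B_1=\mathcal A$ and $\mathcal A^{**}=\mathcal A^\#$.

If $V$ is not reflexive, take $0\ne Y\in W^\perp$ and put $\Upsilon=u_1\otimes Y$. By (5), $\Upsilon\Box1=\Upsilon\ne0$, while $\Upsilon\Diamond\Psi=0$ for every $\Psi$. Hence $\mathcal A$ is not Arens regular. Moreover, $(\mathcal A^{**},\Diamond)$ has no right approximate identity, and so is not amenable. ∎

*Proof of Corollary 4.3.* Take $V=\ell_2$ and use the Hilbert space version of Theorem 3.1 at every step. Then $W\cong\ell_2$ and $t_{n,i}=s_{n,i}^*$, so the set $S$ is self-adjoint. The norms $K_n$ in Proposition 2.3 are therefore invariant under taking adjoints, and $\mathcal A$ is a Banach $*$-algebra. It contains all finite rank operators, so it is dense in $K(\ell_2)$ and acts irreducibly. The remaining assertions follow from Theorem 4.1. ∎

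**Remark 4.9.** In our irregular examples, exactly one Arens product is amenable. We do not know whether amenability for both products implies Arens regularity. A positive answer would cover all commutative algebras with amenable bidual, since their two Arens products are opposite to each other.
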